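# Effective vanishing for tautological bundles on Hilbert schemes of points and syzygies of secant varieties of a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective surface with a very ample line bundle $H$. We prove an effective form of Haiman's vanishing theorem on the Hilbert scheme $X^{[n]}$, valid for every $n$ and every tensor product of tautological bundles. It extends Scala's vanishing theorem for twisted symmetric powers $S^kL^{[n]}$ to all $n$ and $k$. Our main application concerns $L=\omega_X\otimes H^m\otimes B$, with $B$ nef and $m\ge 2n+p+1$ (one more if $X$ is a plane). For such $L$, the variety swept out by the spans of $n$ points of $X$ is projectively normal, has Du Bois singularities and satisfies property $N_{n+1,p}$. We also determine the cohomology of all the bundles $S^kL^{[n]}$ in terms of secant ideals, and give effective determinantal equations for all secant varieties.

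## Introduction

Let $X$ be a smooth complex projective surface. A line bundle $L$ on $X$ induces on $X^{[n]}$ a tautological bundle $L^{[n]}$ of rank $n$, and a line bundle $\mathcal D_L$ descended from $L^{\boxtimes n}$. Two questions about the symmetric powers $S^kL^{[n]}$ go back to Danila's work on strange duality [Dan00]: when their twists have no higher cohomology, and what their sections are. The second is closely related to projective geometry. If $\sigma_n\subset\mathbb P(H^0(L))$ is the closure of the union of the spans of $n$ points of $X$, then the coordinate ring of $\sigma_n$ is a subring of $\bigoplus_kH^0(S^kL^{[n]})$.

Scala [Sca15] proved an effective vanishing theorem for $S^kL^{[n]}\otimes\mathcal D_A$ when $n\le2$ or $k\le4$. For secant varieties the expected behaviour is property $N_{n+1,p}$: the ideal is generated in degree $n+1$ and its resolution is linear for $p$ steps. Ein, Niu and Park [ENP20] proved this for curves of genus $g$ and degree at least $2g+2n+p-1$. For surfaces, Choi, Lacini, Park and Sheridan [CLPS25] proved it, together with projective normality and the Du Bois property, when $L$ is sufficiently positive. Agostini and Park [AP25] then obtained determinantal equations. Both results rest on Serre vanishing and give no bound.

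To our knowledge, effective bounds for arbitrary surfaces were available only for $n\le3$. Write $L=\omega_X\otimes H^m\otimes B$, with $H$ very ample and $B$ nef. The following results hold in every dimension; we list their values on a surface.

| Statement | Bound | Reference |
|---|---|---|
| $\sigma_1=X$ satisfies $N_{2,p}$ | $m\ge p+3$ | [EL93] |
| $\sigma_2$, resp. $\sigma_3$, is projectively normal | $m\ge6$, resp. $m\ge9$ | [CP26] |
| $\sigma_2$ satisfies $N_{3,1}$ | $m\ge8$ | [CP26] |
| $\sigma_2$ satisfies $N_{3,p}$ | $m\ge6p+28$ | [Lac26] |

The arguments of [Sca15] and [CP26] apply Kodaira-type vanishing on birational models of $X^n$, so they need these models to have mild singularities. This is a real limitation: the isospectral Hilbert scheme is not log canonical for $n\ge9$ (see [Sca15]).

Here we treat all $n$. Write $E(a)=E\otimes H^a$, and call a line bundle $P$ *adjoint* if both $P$ and $P\otimes\omega_X^{-1}(-2)$ are nef. For $B$ nef, $\omega_X(3)\otimes B$ is adjoint. So is $\omega_X(2)\otimes B$, unless $(X,H)=(\mathbb P^2,\mathcal O(1))$. Our main result is the following.

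**Theorems 5.4–5.6.** *Let $n\ge1$ and $p\ge0$, and suppose that $L(-(2n+p-1))$ is adjoint. Then $\sigma_n$ is projectively normal, has Du Bois singularities and satisfies $N_{n+1,p}$. If $\mathfrak s_j$ is the ideal of the cone over $\sigma_j$, with $\mathfrak s_0$ the irrelevant ideal and $\mathfrak s_{-1}$ the unit ideal, then for all $i$ and $k$*
$$H^i(X^{[n]},S^kL^{[n]})\simeq\bigoplus_{j=0}^n(\mathfrak s_{j-1}/\mathfrak s_j)_k\otimes H^i(S^{n-j}X,\mathcal O).$$

Thus $m\ge2n+p+1$ suffices unless $X$ is a plane. For $n=1$ this is the Ein–Lazarsfeld bound, and the dependence on $n$ and $p$ is the same as for curves. We also prove that $\mathfrak s_n$ is generated by catalecticant minors if $L=A\otimes B$, with $A(-n-1)$ and $B(-n-1)$ adjoint (Theorem 5.7).

For the vanishing problem, let $\mathcal P(A_1,\dots,A_n)$ be the Procesi bundle twisted by $A_1\boxtimes\dots\boxtimes A_n$, and let $\lambda=\det\mathcal O_X^{[n]}$.

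**Theorem 3.5** (case $c=0$). *Let $s\ge0$. If every $A_i(-k-s(n-1))$ is adjoint and every $L_j(2-n)$ is nef, then $\mathcal P(A_1,\dots,A_n)\otimes\lambda^s\otimes L_1^{[n]}\otimes\dots\otimes L_k^{[n]}$ has no higher cohomology.*

For $S^kL^{[n]}\otimes\mathcal D_A$ we deduce bounds that do not depend on $n$ (Theorem 4.4).

These results come from a vanishing theorem on powers of $X$ which uses no birational model (Theorem 3.4). The sheaves involved split as external products wherever the points separate into groups, and this splitting extends across the diagonals after multiplication by the ideals indexed by the edges of a graph. A bar construction over the lattice of partitions then decomposes such a sheaf into complexes supported on diagonals. Since $X$ is a surface, only two cohomology sheaves of each complex matter. They are filtered by Schur functors of $\Omega_X^1$, whose degrees are bounded by a regularity computed once and for all on $\mathbb C^2$.

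This decomposition is inspired by factorization algebras [BD04, FG12]. The use of the resolution of the diagonal of the ambient space comes from [EL93]. The reduction of the statements on $\sigma_n$ to the cohomology of exterior powers of a kernel bundle is that of [ENP20, CLPS25]; we give the arguments in full in order to track the bounds. We do not claim that the bounds are optimal, and we do not address the finer structure of the direct image of $S^kL^{[n]}$ proposed in [Sca15].

## 1. Preliminaries

We work over $\mathbb C$. Tensor products and pull-backs of complexes are derived unless stated otherwise. We write $D^{\le a}$ for the bounded coherent complexes with no cohomology sheaves in degrees $>a$. A complex is *built from* a class of complexes if it is obtained from them by finitely many extensions in the derived category. No shifts are allowed in this process.

### 1.1. Positivity on the surface

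Let $X$ be a smooth connected projective surface, embedded in a projective space $\mathbb P$ by the complete linear system of $H$. We write $\Omega$, $\omega$ and $N$ for its cotangent, canonical and normal bundles, and put $M_H=\Omega_{\mathbb P}^1(1)|_X$.

**Definition 1.1.** A line bundle $P$ is *adjoint* if $P$ and $P\otimes\omega^{-1}(-2)$ are nef.

The product of an adjoint bundle and a nef one is adjoint. An adjoint $P$ has no higher cohomology, and $P(1)$ is $0$-regular, hence globally generated.

**Notation 1.2.** For a vector bundle $E$, let $\operatorname{sl}(E)$ be the least $H$-slope of a nonzero torsion-free quotient of $E$, normalized by $\operatorname{sl}(H)=1$. It is additive under tensor products [HL10, Theorem 3.1.4] and nonnegative for nef bundles. By Serre duality, $\operatorname{sl}(E\otimes\omega^{-1})>0$ implies $H^2(E)=0$.

**Lemma 1.3.** *We have*
$$\operatorname{sl}(M_H)\ge-\tfrac12,\qquad \operatorname{sl}(\Omega)\ge-\tfrac32,\qquad \operatorname{sl}(\Lambda^aM_H)\ge-1,\qquad \operatorname{sl}(N^*\otimes\omega)\ge-4.$$

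*Proof.* A base point free net in $H^0(H)$ defines a finite map to $\mathbb P^2$. The pull-back of $\Omega^1_{\mathbb P^2}(1)$ is a subbundle of $M_H$, and it is semistable of slope $-\frac12$ [HL10, Lemma 3.2.2]. Every section of $H$ lies in such a net, so these subbundles generate $M_H$. This gives the first inequality. The second follows because $\Omega(1)$ is a quotient of $M_H$. Finally, the bundles $\Lambda^aM_H\otimes H$ and $\Lambda^{\operatorname{rk}N-1}(N(-1))=N^*\otimes\omega(4)$ are globally generated. ∎

**Lemma 1.4.** *Let $P',P''$ be adjoint, let $w,c\ge0$, and let $r\ge w+2c$. Then*
$$H^1(X,P'\otimes P''(2r)\otimes S^w\Omega\otimes\omega^c)=0.$$

*Proof.* The bundle $W=\Omega(2)$ is globally generated and $\det W=\omega(4)$. Hence the bundle in the statement is $\omega\otimes\det W\otimes S^wW\otimes B$, with $B$ nef. Its cohomology is that of $\omega_{\mathbb P(W)}\otimes\mathcal O_{\mathbb P(W)}(w+2)\otimes B$. By Kawamata–Viehweg vanishing, it suffices to show that the nef bundle $\mathcal O_{\mathbb P(W)}(w+2)\otimes B$ is big.

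If $X$ is a plane, then $B$ is ample because $P'$ is nef, and we are done. Otherwise, observe that $\mathcal O_{\mathbb P(W)}(1)$ is the pull-back of the Plücker bundle under the map sending a tangent direction to its tangent line in $\mathbb P$. Some tangent line is not contained in $X$, and the fibre over it is finite. The map is therefore generically finite. ∎

### 1.2. Haiman's theorems

In this subsection $X$ is any smooth connected quasi-projective surface. Let $\mu:X^{[n]}\to S^nX$ be the Hilbert–Chow morphism. Let $\Xi\subset X^{[n]}\times X$ be the universal subscheme and $\Xi^k\subset X^{[n]}\times X^k$ its $k$-th fibre power. Put $\lambda=\det\mathcal O_X^{[n]}$. Then $\det L^{[n]}=\lambda\otimes\mathcal D_L$, and the discriminant identifies $\lambda^2$ with the ideal of the integral divisor of nonreduced subschemes [Leh99].

The isospectral Hilbert scheme $B^n=(X^{[n]}\times_{S^nX}X^n)_{\rm red}$ has projections $f$ to $X^n$ and $g$ to $X^{[n]}$. Set
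$$\mathcal P(A_1,\dots,A_n)=g_*f^*(A_1\boxtimes\dots\boxtimes A_n),\qquad\mathcal P=g_*\mathcal O_{B^n}.$$
Let $\mathcal J_n$ be the ideal of the big diagonal of $X^n$. The *polygraph* $Z(n,k)\subset X^n\times X^k$ is the reduced locus where every $y_j$ equals some $x_i$.

The nested Hilbert scheme $X^{[n,n+1]}$ has projections $\alpha$ to $X^{[n]}$ and $\beta$ to $X^{[n+1]}$, and a residual map $\rho$ to $X$. It is smooth of dimension $2n+2$, and $(\alpha,\rho)$ identifies it with $\mathbb P(\mathcal I_\Xi)$; see [EGL01, §1]. If $\mathcal L$ is its tautological line bundle, we have
$$0\to\mathcal L\otimes\mathcal O_{\{y=\rho\}}\to\beta^*\mathcal O_\Xi\to\alpha^*\mathcal O_\Xi\to0,\qquad\beta^*\lambda=\alpha^*\lambda\otimes\mathcal L.\tag{1.1}$$
Take a locally free resolution $[W_1\to W_0]$ of $\mathcal I_\Xi$. Then $X^{[n,n+1]}$ is cut out in $\mathbb P(W_0)$ by a regular section, and the Koszul complex gives
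$$R(\alpha,\rho)_*\mathcal L^a=S^a[W_1\to W_0]\qquad(a\ge0).\tag{1.2}$$
This is a direct summand of $\mathcal I_\Xi^{\otimes a}$.

**Theorem 1.5** (Haiman).

1. *The map $g$ is finite and flat. The ideal $\mathcal J_n$ is locally generated by the alternants $\det(u_i(x_j))$, where the $u_i$ are regular functions.*
2. *The scheme $B^n\times_{X^{[n]}}X^{[n,n+1]}$ is reduced, and its natural map $\gamma$ to $B^{n+1}$ satisfies $R\gamma_*\mathcal O=\mathcal O$.*
3. *The natural map $\mathcal O_{Z(n,k)}\to R(f\times\mathrm{id})_*(g\times\mathrm{id})^*\mathcal O_{\Xi^k}$ is an isomorphism.*

For $\mathbb C^2$, see [Hai01, Theorem 3.1 and its proof, Corollary 3.8.3] and [Hai02, Theorem 2.1]. The statements pass to any $X$, as in [Sca09], because each finite subset of $X$ has a neighbourhood with an étale map to $\mathbb C^2$ which is injective on that subset.

Since $B^n\subset\Xi^n$, the alternating part of $\mathcal P$ is a quotient of $\lambda$. It is a line bundle, so it equals $\lambda$. Hence the invariant and alternating parts of $\mathcal P(A,\dots,A)$ are $\mathcal D_A$ and $\lambda\otimes\mathcal D_A$.

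**Corollary 1.6.** *For $s\ge0$,*
$$R(f\times\mathrm{id})_*(g\times\mathrm{id})^*(\lambda^s\otimes\mathcal O_{\Xi^k})=\mathcal J_n^s\,\mathcal O_{Z(n,k)}.$$

*Proof.* We may take $X$ affine. The bundle $\lambda^s$ is a summand of $(\mathcal O_X^{[n]})^{\otimes sn}$. By Theorem 1.5(3), there is no higher cohomology, and the sections are generated over $\mathcal O_{Z(n,k)}$ by products of $s$ wedges $u_1\wedge\dots\wedge u_n$. The evaluation map $g^*\lambda\to\mathcal O_{B^n}$ is injective and takes such a wedge to its alternant. Conclude by Theorem 1.5(1). ∎

## 2. Systems of sheaves attached to a graph

### 2.1. Definition and examples

**Notation 2.1.** Let $\Gamma$ be a finite graph with vertex set $\Gamma_0$. Multiple edges are allowed, but loops are not. Some vertices may be declared *light*. For $I\subset\Gamma_0$ put
$$r(I)=\#\{\text{edges with both ends in }I\}-\#\{\text{light vertices in }I\}.$$
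We write $\mathcal I_{uv}$ for the ideal of the diagonal $x_u=x_v$, and $\mathcal I_e=\mathcal I_{uv}$ if $e$ joins $u$ and $v$.

A *diagonal ideal* on $X^I$ is a fixed expression formed from $0$, $\mathcal O$ and the $\mathcal I_{uv}$ by sums, products and intersections. It thus makes sense on every smooth surface. On $\mathbb C^2$ it is a homogeneous ideal. Our conventions on the regularity $\operatorname{reg}$ of graded complexes are in the Appendix.

**Definition 2.2.** A *$\Gamma$-system* assigns to each nonempty $I\subset\Gamma_0$ a sheaf $F_I=\mathfrak a_I/\mathfrak b_I$, where $\mathfrak b_I\subset\mathfrak a_I$ are diagonal ideals on $X^I$. We require the following on every smooth surface, for all disjoint $I$ and $J$.

- **(S1)** If $\mathfrak c$ is the product of the $\mathcal I_e$ over the edges between $I$ and $J$, then $\mathfrak c\,\mathfrak a_I\mathfrak a_J\subset\mathfrak a_{I\cup J}$ and $\mathfrak c\,\mathfrak b_I\mathfrak a_J\subset\mathfrak b_{I\cup J}$.
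- **(S2)** On the open set where $x_u\ne x_v$ for all $u\in I$ and $v\in J$, multiplication $F_I\boxtimes F_J\to F_{I\cup J}$ is an isomorphism.
- **(S3)** $F_I=0$ if $r(I)<0$. For $X=\mathbb C^2$ we have $\operatorname{reg}F_I\le r(I)$.

**Example 2.3.** Let $\Gamma$ have no light vertices. Let $F_I$ be the intersection of the $\mathcal I_e$ over the edges inside $I$, and write $\mathcal J_\Gamma=F_{\Gamma_0}$. Conditions (S1) and (S2) are clear. Condition (S3) is the theorem of Derksen and Sidman that the ideal of a union of $d$ linear subspaces is $d$-regular [DS02, Theorem 2.1].

**Example 2.4.** Take vertices $x_1,\dots,x_n$ and light vertices $y_1,\dots,y_k$. Join each $x_i$ to each $y_j$ by one edge, and to each other $x_{i'}$ by $s$ edges. If $I$ consists of $a$ vertices $x_i$ and $b$ vertices $y_j$, put
$$F_I=\mathcal J_a^s\,\mathcal O_{Z(a,b)},\qquad\text{so that}\qquad r(I)=b(a-1)+s\tbinom a2.$$
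Here $\mathfrak b_I$ is the ideal of $Z(a,b)$ and $\mathfrak a_I=\mathcal J_a^s+\mathfrak b_I$. The polygraph is empty if $a=0<b$.

On a component of the polygraph of $I\cup J$, either some $y_j\in I$ equals an $x_i\in J$, and $\mathfrak c$ vanishes, or else $\mathfrak b_I$ vanishes. This gives (S1). On the open set of (S2), both the polygraph and the ideal $\mathcal J$ are products. Condition (S3) is Proposition A.2.

**Example 2.5.** In Example 2.4 take $s=0$, and declare $y_k$ not light. When $y_k\in I$, replace $F_I$ by
$$\ker\big(\mathcal O_{Z(a,b-1)\times X}\to\mathcal O_{Z(a,b)}\big),$$
where the factor $X$ corresponds to $y_k$. Conditions (S1) and (S2) hold for the same reasons. Now $r(I)=b(a-1)+1$, so (S3) follows from Proposition A.2 if $a\ge1$. If $a=0$, then $F_I=\mathcal O_X$ for $b=1$, and $F_I=0$ for $b>1$.

### 2.2. The decomposition along the diagonals

Fix a $\Gamma$-system and a finite locally free resolution of the ideal of the diagonal of $X^2$. On $\mathbb C^2$ we use the Koszul resolution. After orienting the edges, we obtain resolutions $\mathcal K_e\to\mathcal I_e$.

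Order the partitions of $I$ by writing $\pi\le\pi'$ if $\pi$ refines $\pi'$. An edge inside $I$ *crosses* $\pi$ if its ends lie in different blocks. Put
$$D_\pi=\Big(\boxtimes_{J\in\pi}F_J\Big)\otimes\bigotimes_{e\text{ crosses }\pi}\mathcal K_e .$$
For $\pi\le\pi'$, apply $\mathcal K_e\to\mathcal I_e$ to the edges which cross $\pi$ but not $\pi'$, and multiply. By (S1) this gives chain maps $D_\pi\to D_{\pi'}$, and they form a strictly commutative diagram. Thus $D$ is a complex of left modules over the incidence algebra $\Lambda$ of the poset of partitions.

Let $\mathbb C_\pi$ be the simple right $\Lambda$-module at $\pi$, and define
$$Q_\pi=\mathbb C_\pi\otimes^{L}_\Lambda D,\qquad Q_I=Q_{\{I\}}.$$
By the bar resolution, $Q_\pi$ is the total complex of
$$\cdots\to\bigoplus_{\pi_0<\pi_1<\pi}D_{\pi_0}\to\bigoplus_{\pi_0<\pi}D_{\pi_0}\to D_\pi.\tag{2.1}$$

**Proposition 2.6.**

1. *$Q_\pi\simeq(\boxtimes_{J\in\pi}Q_J)\otimes\bigotimes_{e\text{ crosses }\pi}\mathcal I_e$.*
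2. *There is a triangle $Q'\to F_I\to Q_I$, with $Q'$ built from the $Q_\pi$ for $\pi\ne\{I\}$.*
3. *$Q_I$ lies in $D^{\le0}$ and is supported on the small diagonal. It vanishes if $r(I)<0$.*
4. *For $X=\mathbb C^2$ we have $\operatorname{reg}Q_I\le r(I)$.*

*Proof.* (1) By (2.1), only the partitions below $\pi$ are involved. They form the product of the posets of partitions of the blocks. On this product, $D$ is the external product of the diagrams of the blocks, tensored with the $\mathcal K_e$ for the edges crossing $\pi$. Apply the Künneth formula.

(2) The projective cover of $\mathbb C_{\{I\}}$ has each $\mathbb C_\pi$ once as a composition factor. Its tensor product with $D$ is $D_{\{I\}}=F_I$.

(3) The bound on the degrees is clear from (2.1). If $r(I)<0$, every partition has a block $J$ with $r(J)<0$, so $D=0$. For the support we use the following fact.

$(*)$ *Let $\tau\ne\{I\}$. If all the maps $D_{\pi\wedge\tau}\to D_\pi$ are quasi-isomorphisms on an open set, then $Q_I$ vanishes there.*

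To prove it, consider the restriction of $D$ to $\{\pi\le\tau\}$. It has a finite bar resolution by sums of diagrams which are constant on $\{\pi\ge\nu\}$ and zero elsewhere, with $\nu\le\tau$. Composition with $\pi\mapsto\pi\wedge\tau$ is exact, and turns these into diagrams of the same form on the whole poset. The latter are induced from $\nu\ne\{I\}$, so $\mathbb C_{\{I\}}\otimes^L_\Lambda-$ kills them. This proves $(*)$.

Now take a point outside the small diagonal, and let $\tau$ record which of its coordinates coincide. Near this point $\mathcal I_e=\mathcal O$ for every edge crossing $\tau$. Together with (S2), this gives the hypothesis of $(*)$.

(4) We argue by induction on $|I|$. Since $\operatorname{reg}\mathcal I_e=1$, part (1) gives, for $\pi\ne\{I\}$,
$$\operatorname{reg}Q_\pi\le\sum_{J\in\pi}r(J)+\#\{e\text{ crossing }\pi\}=r(I).$$
Conclude by (2) and (S3). ∎

Let $\delta:X\to X^I$ be the diagonal embedding. Every cohomology sheaf of $Q_I$ has a finite filtration whose quotients are direct images by $\delta$. For the top two we can say more.

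**Lemma 2.7.** *For $t=0,1$, the sheaf $\mathcal H^{-t}(Q_I)$ has a finite filtration with quotients*
$$\delta_*(S^w\Omega\otimes\omega^c),\qquad w,c\ge0,\quad w+2c\le r(I)+t.$$

*Proof.* For $\pi=\{I\}$, the last column of (2.1) is a sheaf. By the spectral sequence of the double complex, $\mathcal H^0(Q_I)$ and $\mathcal H^{-1}(Q_I)$ do not change if each $D_{\pi_0}$ is replaced by $\mathcal H^0(D_{\pi_0})$. They are therefore obtained from diagonal ideals by taking quotients, ordinary tensor products, direct sums, and homology of multiplication maps.

Fix $v_0\in I$. Let $A$ be the polynomial ring in pairs of variables $z_v$, for $v\in I\setminus\{v_0\}$, and put $z_{v_0}=0$. Performing the same operations with the ideals $(z_u-z_v)\subset A$ gives graded modules $E_0$ and $E_1$. Their parts of degree $d$ are polynomial representations of $GL_2$ of degree $d$. For $X=\mathbb C^2$, the complex $Q_I$ is extended from a complex over $A$, whose homology has finite length by Proposition 2.6(3). By Proposition 2.6(4) and Lemma A.1, $E_t$ vanishes in degrees $>r(I)+t$.

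For general $X$ we may complete along the small diagonal. Over an affine open set $U$ with étale coordinates $\varphi:U\to\mathbb C^2$, the completed ring is $\mathcal O(U)[[z]]$, where $z_v=\varphi(x_v)-\varphi(x_{v_0})$. This ring is flat over $A$, and $\mathcal I_{uv}$ becomes $(z_u-z_v)$. So every sheaf in the construction is extended from the corresponding graded $A$-module.

Give each diagonal ideal the filtration induced by the powers of the ideal of the small diagonal. Give quotients, tensor products and homology the induced filtrations. These do not depend on coordinates, and in coordinates they are the filtrations by degree in $z$. Hence passing to associated graded sheaves commutes with all our operations. The associated graded of a diagonal ideal is the subbundle of $\operatorname{Sym}(\Omega^{\oplus(|I|-1)})$ defined by the corresponding $GL_2$-stable ideal of $A$. It follows that the associated graded of $\mathcal H^{-t}(Q_I)$ is the bundle attached to $\Omega$ by the representation $E_t$. The irreducible polynomial representations of degree $d$ are the $S^w\otimes\det^c$ with $w+2c=d$. ∎

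## 3. The vanishing theorem

In this section $X$ is projective.

### 3.1. Tensor products of ideals of diagonals

**Definition 3.1.** A complex $E$ on $X^I$ is *positive* if
$$H^i\big(X^I,E\otimes\boxtimes_vH^{-a_v}\big)=0\qquad\text{for all }a\in\mathbb Z_{\ge0}^I\text{ and }i>\textstyle\sum_va_v.$$
A complex on $X$ is *good* if it is built from the following:

- **(G0)** vector bundles $E$ with $H^1(E)=0$ and $\operatorname{sl}(E\otimes\omega^{-1})\ge2$;
- **(G1)** shifts $E[1]$ of vector bundles with $\operatorname{sl}(E\otimes\omega^{-1})>0$;
- **(G2)** complexes in $D^{\le-2}$.

Good complexes are positive. Positivity is preserved by extensions, external products and direct images under diagonal embeddings. It is also preserved by tensoring with $(\boxtimes_vH^{-b_v})[\sum b_v]$, for $b_v\ge0$.

**Remark 3.2.** Let $\widetilde{\mathcal I}$ be the derived restriction to $X^2$ of the ideal of the diagonal of $\mathbb P\times\mathbb P$. We use three facts about it.

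(a) By the Eagon–Northcott resolution, $\widetilde{\mathcal I}(1,1)$ is built from the complexes $(H^{-a}\boxtimes H^{-b})[a+b]$, with $a,b\ge0$. So tensoring with it preserves positivity.

(b) By Beilinson's resolution, $\widetilde{\mathcal I}$ is built from the complexes $(\Lambda^aM_H\boxtimes H^{-a})[a-1]$, with $a\ge1$.

(c) The diagonal of $\mathbb P\times\mathbb P$ meets $X^2$ cleanly, with excess bundle $N$. So the cone of $\widetilde{\mathcal I}\to\mathcal I_\Delta$ is built from the complexes $\delta_*\Lambda^cN^*[c]$, with $c\ge1$.

**Proposition 3.3.** *If the complexes $E_v$, for $v\in\Gamma_0$, are good, then $(\boxtimes_vE_v)\otimes\bigotimes_e\mathcal I_e(1,1)$ is positive.*

*Proof.* We use induction on the number of edges; the case of no edges is clear. Choose an edge $e$ with ends $u,v$, and let $b$ be the number of other edges with these ends. By (c), it is enough to replace $\mathcal I_e$ by $\widetilde{\mathcal I}_e$ and by each $\delta_*\Lambda^cN^*[c]$.

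The first replacement gives a positive complex, by (a) and induction. By the projection formula, the second gives the direct image of a complex of the same form for the graph in which $u$ and $v$ are merged and the edges between them removed. The new vertex carries
$$E_u\otimes E_v\otimes(\Lambda^cN^*)(2)[c]\otimes\big((\delta^*\mathcal I_\Delta)(2)\big)^{\otimes b}.$$
Since $\mathcal H^0(\delta^*\mathcal I_\Delta)=\Omega$, this is built from objects of $D^{\le-2}$ and shifted bundles $E''[1]$, where
$$E''=E\otimes E'\otimes N^*(2)\otimes\Omega(2)^{\otimes b}$$
and $E,E'$ are of type (G0). By Lemma 1.3,
$$\operatorname{sl}(E''\otimes\omega^{-1})\ge2+2-4+2>0.$$
Thus the new vertex carries a good complex, and the induction applies. ∎

### 3.2. Vanishing for a system and for tautological bundles

**Theorem 3.4.** *Let $F$ be a $\Gamma$-system and let $L_v$, for $v\in\Gamma_0$, be line bundles. Put $P_v=L_v(-\deg v)$, or $P_v=L_v(2-\deg v)$ if $v$ is light, and put $P_I=\bigotimes_{v\in I}P_v$. Assume that, for every nonempty $I$:*

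- *$P_I$ is adjoint if $r(I)=0$;*
- *$P_I$ is a product of two adjoint bundles if $r(I)>0$.*

*Then $F_{\Gamma_0}\otimes\boxtimes_vL_v$ is positive. In particular, for any graph, $\mathcal J_\Gamma\otimes\boxtimes_vL_v$ is positive if every $L_v(-\deg v)$ is adjoint.*

*Proof.* By Proposition 2.6, the sheaf is built from the complexes
$$\Big(\boxtimes_{J\in\pi}(Q_J\otimes\mathcal N_J)\Big)\otimes\bigotimes_{e\text{ crosses }\pi}\mathcal I_e(1,1),$$
where every block has $r(J)\ge0$. Here $\mathcal N_J$ is the part of $\boxtimes_{v\in J}L_v$ not used by the crossing edges. Each edge inside $J$ contributes $H^2$ to $\delta^*\mathcal N_J$, and each light vertex contributes $H^{-2}$. Hence $\delta^*\mathcal N_J=P_J(2r)$, with $r=r(J)$.

By the projection formula and Proposition 3.3, it suffices to show that $Q_J\otimes\mathcal N_J$ is built from direct images by $\delta$ of good complexes. The cohomology sheaves in degrees $\le-2$ give type (G2). By Lemma 2.7, the others give complexes $E[t]$, with $t\in\{0,1\}$ and
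$$E=P_J(2r)\otimes S^w\Omega\otimes\omega^c,\qquad w+2c\le r+t.$$
Lemma 1.3 yields
$$\operatorname{sl}(E\otimes\omega^{-1})\ge2+2r-\tfrac32(r+t).$$
For $t=1$ this is positive, so $E[1]$ is of type (G1). For $t=0$ it is at least $2$. In that case $H^1(E)=0$, by Kodaira vanishing if $r=0$ and by Lemma 1.4 if $r>0$. So $E$ is of type (G0). ∎

**Theorem 3.5.** *Let $n\ge1$ and $k,s,c\ge0$. Suppose that every $A_i(-k(1+c)-s(n-1))$ is adjoint and every $L_j(2+c-n)$ is nef. Then*
$$H^i\big(X^{[n]},\mathcal P(A_1,\dots,A_n)\otimes\lambda^s\otimes L_1^{[n]}\otimes\dots\otimes L_k^{[n]}\big)=0\qquad(i>0).$$
*If every $L_j(1-n)$ is globally generated, it suffices that every $A_i(-\min(k,2n-1)-s(n-1))$ be adjoint.*

*Proof.* By Corollary 1.6, this is the cohomology of the sheaf $F_{\Gamma_0}$ of Example 2.4, twisted by the $A_i$ and $L_j$. Each $P_{x_i}$ is an adjoint bundle times $H^{kc}$, and each $P_{y_j}$ is a nef bundle times $H^{-c}$. So $P_I$ is a product of $a$ adjoint bundles if $I$ contains $a\ge1$ of the $x_i$. Moreover, $r(I)\ge0$ forces $a\ge1$, and $r(I)>0$ forces $a\ge2$. Theorem 3.4 therefore applies.

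For the last statement, $L_j^{[n]}$ is generated by $H^0(L_j)$; let $M_j$ be the kernel of the evaluation map. Then $\bigotimes_jL_j^{[n]}$ is built from the complexes $(\bigotimes_{j\in J}M_j)[|J|]$. Those with $|J|\ge2n$ contribute no cohomology in positive degrees, since $\dim X^{[n]}=2n$. The others are built from nonnegative shifts of products of at most $2n-1$ of the $L_j^{[n]}$, and the first statement applies to these. ∎

For $k=0$ the theorem says that $\mathcal J_n^s\otimes A^{\boxtimes n}$ has no higher cohomology when $A(-s(n-1))$ is adjoint. The corresponding statement in [Sca15] assumes that $B^n$ is log canonical.

## 4. The direct image of the symmetric powers

### 4.1. The filtration by length

In this subsection $X$ may be quasi-projective. Put
$$\mathcal A_n=\det L^{[n]}\otimes\lambda=\lambda^2\otimes\mathcal D_L.$$
Since $\lambda^2$ is the ideal of the nonreduced locus,
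$$H^0(\mathcal A_n)=\{\text{symmetric sections of }L^{\boxtimes n}\text{ vanishing on the big diagonal}\}\subset S^nH^0(L).\tag{4.1}$$

We regard sections of $S^kL^{[n]}$ as functions on the total space $T_n$ of the dual of $L^{[n]}$. Over a reduced subscheme $\{x_1,\dots,x_n\}$, a point of $T_n$ is a functional $\phi=\sum t_i\operatorname{ev}_{x_i}$. A symmetric section $h$ of $L^{\boxtimes k}$ gives the function
$$h(\phi)=\sum t_{i_1}\cdots t_{i_k}\,h(x_{i_1},\dots,x_{i_k}).\tag{4.2}$$

The next two lemmas are forms of results of [CLPS25]; we include short proofs.

**Lemma 4.1.** *The determinant of the multiplication $L^{[n]}\otimes\mathcal O_X^{[n]}\to L^{[n]}$ defines injections*
$$\theta:\mathcal A_n\otimes S^{k-n}L^{[n]}\to S^kL^{[n]}.$$
*The image consists of the functions which vanish, over reduced subschemes, whenever some $t_i=0$. For $h\in H^0(\mathcal A_n)$ we have $\theta(h)=h(\phi)/n!$.*

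*Proof.* Over reduced subschemes the determinant is $t_1\cdots t_n$, which gives the last formula. Any further component of its divisor on $T_n$ would be the whole inverse image of the irreducible nonreduced locus. But on a curvilinear subscheme a general $\phi$ defines a nondegenerate pairing. So the divisor is the reduced closure of $\{t_1\cdots t_n=0\}$. ∎

**Lemma 4.2.** *Let $U=\operatorname{Spec}R$ be a smooth affine surface, and let $M_n=\ker(R\otimes\mathcal O_{U^{[n]}}\to\mathcal O_U^{[n]})$. Then $\mathcal P\otimes\lambda\otimes\Lambda^jM_n$ has no higher cohomology. In particular, neither does its summand $\lambda^2\otimes\Lambda^jM_n$.*

*Proof.* We use induction on $j$, for all $n$ at once. The case $j=0$ is Corollary 1.6. On $U^{[n,n+1]}$ we have an exact sequence of flat sheaves
$$0\to\beta^*M_{n+1}\to\alpha^*M_n\to\mathcal L\to0,$$
and $R\alpha_*\mathcal L=M_n$ by (1.2). Contraction, inclusion and exterior product give maps
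$$\Lambda^jM_n\to R\alpha_*(\mathcal L\otimes\beta^*\Lambda^{j-1}M_{n+1})\to M_n\otimes\Lambda^{j-1}M_n\to\Lambda^jM_n.$$
Their composition is multiplication by $j$, so the first term is a summand of the second. Tensor with $\mathcal P\otimes\lambda$. By (1.1) and Theorem 1.5(2), the cohomology of the second term becomes that of $\mathcal P\otimes\lambda\otimes\Lambda^{j-1}M_{n+1}$ on $U^{[n+1]}$. ∎

Let $\mathcal R_n=\bigoplus_k\mu_*S^kL^{[n]}$. By means of $\theta$, we regard
$$\mathcal G_n=\bigoplus_k\mu_*(\mathcal A_n\otimes S^{k-n}L^{[n]})$$
as an ideal of $\mathcal R_n$. We put $\mathcal G_0=\mathcal R_0=\mathbb C$. The corresponding higher direct images vanish by Corollary 1.6.

Let $\mathcal F^j\subset\mathcal R_n$ be the ideal of the functions which vanish whenever fewer than $j$ of the $t_i$ are nonzero. This is the part of the filtration proposed in [Sca15] that records only the length of a partition. Let $v:S^jX\times S^{n-j}X\to S^nX$ be the sum map.

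**Proposition 4.3.** *For $0\le j\le n$, setting $t_{j+1}=\dots=t_n=0$ induces an isomorphism*
$$\mathcal F^j/\mathcal F^{j+1}\simeq v_*(\mathcal G_j\boxtimes\mathcal O_{S^{n-j}X}).$$

*Proof.* Every finite subset of $X$ lies in an affine open set on which $L$ is trivial. We may thus assume $X=\operatorname{Spec}R$ and $L=\mathcal O$. By Theorem 1.5(3), $\mathcal R_n$ is generated over $S^nR$ by the functions $h(\phi)$. So the substitution defines a ring map
$$\mathcal R_n\to\mathcal R_j\otimes S^{n-j}R.$$
Its kernel is $\mathcal F^{j+1}$. By Lemma 4.1, $\mathcal F^j$ is the inverse image of $\mathcal G_j\otimes S^{n-j}R$. It remains to show that the image contains $\mathcal G_j\otimes S^{n-j}R$.

The bundle $S^a\mathcal O_X^{[j]}$ has a left resolution with terms $\Lambda^iM_j\otimes S^{a-i}R$. By Lemma 4.2, the map
$$H^0(\lambda^2)\otimes S^aR\to H^0(\lambda^2\otimes S^a\mathcal O_X^{[j]})$$
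is surjective. By Lemma 4.1, every element of $\mathcal G_j$ then has the form $h(\phi)$. So the image contains $\mathcal G_j\otimes1$ and all its multiples by $S^nR$. Now $\mathcal G_j$ is an $S^jR$-module, and the subrings $S^jR$ and $S^nR$ generate $S^jR\otimes S^{n-j}R$, because these rings are generated by power sums. The claim follows. ∎

### 4.2. Vanishing for twisted symmetric powers

From now on $X$ is projective.

**Theorem 4.4.** *Let $n,k\ge1$. Let $L$ be nef and $A\otimes\omega^{-1}$ big and nef. Then*
$$H^i(X^{[n]},S^kL^{[n]}\otimes\mathcal D_A)=0\qquad(i>0)$$
*under either of the following conditions:*

1. *$L\otimes A(-\lfloor k^2/4\rfloor)$ is adjoint;*
2. *$L\otimes A(1-k)$ is adjoint and $L(2-\min(n,k))$ is nef.*

*Proof.* The bundle $\mathcal D_A$ has no higher cohomology on $S^{n-j}X$. By Proposition 4.3, it suffices to treat $\lambda^2\otimes\mathcal D_{L\otimes A}\otimes S^{k-j}L^{[j]}$ for $1\le j\le\min(n,k)$. This is a summand of
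$$\mathcal P(L\otimes A,\dots,L\otimes A)\otimes\lambda\otimes(L^{[j]})^{\otimes(k-j)}.$$
In case (2), apply Theorem 3.5 with $c=0$. In case (1), take $c=\max(j-2,0)$. The twist required is then $k-1$ for $j=1$, and $(k-j+1)(j-1)$ for $j\ge2$. Both are at most $\lfloor k^2/4\rfloor$. ∎

## 5. Secant varieties

Put $V=H^0(L)$ and $\mathsf S=\operatorname{Sym}V$. Let $\hat\sigma_n\subset V^*$ be the closure of the set of functionals $\sum_{i=1}^nt_i\operatorname{ev}_{x_i}$, and let $\mathfrak s_n\subset\mathsf S$ be its ideal. Property $N_{n+1,p}$ means that $\operatorname{Tor}_i^{\mathsf S}(\mathfrak s_n,\mathbb C)$ is concentrated in degree $n+1+i$ for $0\le i<p$.

Until the end of §5.3 we assume that $n\ge1$, $p\ge0$ and
$$L(-(2n+p-1))\text{ is adjoint.}\tag{5.1}$$
Then $L$ has no higher cohomology, and $L(1-n)$ is globally generated. So $V$ generates $L^{[n]}$, and we have an exact sequence of vector bundles
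$$0\to M\to V\otimes\mathcal O_{X^{[n]}}\to L^{[n]}\to0.$$

### 5.1. Exterior powers of the kernel bundle

Let $\Gamma(n,j)$ be the graph with vertices $x_1,\dots,x_n,y_1,\dots,y_j$ in which each $x_i$ is joined once to every other vertex, and which has no other edges. Thus $\deg x_i=n-1+j$ and $\deg y_a=n$.

**Lemma 5.1.** *The group $H^i(X^{[n]},\mathcal A_n\otimes\Lambda^jM)$ is a direct summand of $H^i(X^{n+j},\mathcal J_{\Gamma(n,j)}\otimes L^{\boxtimes(n+j)})$.*

*Proof.* The derived direct image of $\mathcal I_\Xi\otimes L$ on $X^{[n]}$ is $M$. By the Künneth formula, the first group is the $\mathfrak S_j$-alternating part of the cohomology of the sheaf
$$\mathcal A_n\otimes\bigotimes_{a=1}^j\operatorname{pr}_a^*(\mathcal I_\Xi\otimes L)\qquad\text{on }X^{[n]}\times X^j.$$
Push this sheaf to $S^nX\times S^jX$ and take the alternating part. The open sets $S^nU\times S^jU$, with $U$ affine and $L|_U$ trivial, cover the target. Over such a set we obtain $R\Gamma(U^{[n]},\lambda^2\otimes\Lambda^jM_n)$, which lies in degree $0$ by Lemma 4.2.

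Membership in the subbundle $\Lambda^jM_n$ can be tested over reduced subschemes. By (4.1), the sections are therefore the functions symmetric in the $x_i$, alternating in the $y_a$, and vanishing on all the diagonals $x_i=x_{i'}$ and $x_i=y_a$. They form an isotypic summand of the direct image of $\mathcal J_{\Gamma(n,j)}\otimes L^{\boxtimes(n+j)}$. ∎

Theorem 3.4 alone would now give a bound with $3n$ in place of $2n$. The following lemma removes this loss.

**Lemma 5.2.** *If $j\le2n+p$, then $H^i(\mathcal J_{\Gamma(n,j)}\otimes L^{\boxtimes(n+j)})=0$ for $i\ge n+2$.*

*Proof.* *Step 1.* We use the system of Example 2.3. Let $n_J$ be the number of vertices $x_i$ in a set $J$. If $n_J\le1$, the graph on $J$ is a star or has no edges. Its diagonals are then transverse, so the derived tensor product of their ideals is their intersection. Applying $(*)$ to the finest partition gives $Q_J=0$ whenever $n_J\le1$ and $|J|\ge2$.

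Now apply Proposition 2.6. Then apply Remark 3.2(c) to the crossing edges one at a time, merging blocks as in the proof of Proposition 3.3. Our sheaf is thus built from direct images of complexes
$$\Big(\boxtimes_{J\in\pi}E_J\Big)\otimes\bigotimes_{e\text{ crosses }\pi}\widetilde{\mathcal I}_e\qquad\text{on }X^\pi.$$
Here $E_J=L$ for a singleton. A larger block either comes from Proposition 2.6, and has $n_J\ge2$ and $E_J\in D^{\le0}$, or results from a merger, and has $n_J\ge1$ and $E_J\in D^{\le-1}$. In both cases, the tensor product of $E_J$ with any vector bundle has cohomology only in degrees $\le n_J$.

*Step 2.* Orient the edges, directing each edge $x_iy_a$ towards $y_a$. Expand every $\widetilde{\mathcal I}_e$ by Remark 3.2(b), placing $\Lambda^{a_e}M_H$ at the tail and $H^{-a_e}$ at the head. Each resulting term is a shifted external product. Its cohomology lies in degrees at most
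$$d=\sum_Jd_J-\sum_e(a_e-1),$$
where $d_J$ bounds the cohomological degree of the factor at $J$. We can take $d_J=n_J$ for the larger blocks, and $d_J\le2$ for singletons.

Call a singleton $y_a$ *overloaded* if $\sum_{e\ni y_a}a_e>2n$. For the other singletons $y_a$, (5.1) and Kodaira vanishing allow $d_J=0$.

Suppose that there are $b\ge1$ overloaded vertices. Their sets of edges are disjoint, and each has $\sum(a_e-1)\ge n+1$. Hence
$$d\le2n+2b-b(n+1)\le n+1.$$

Suppose that there are none. Assign each edge $x_iy_a$ to $x_i$, and each edge $x_ix_{i'}$ to its head. If all the edges assigned to a singleton $x_i$ have $a_e=1$, then by Lemma 1.3 its factor $E$ satisfies
$$\operatorname{sl}(E\otimes\omega^{-1})\ge(2n+p+1)-(n-1)-\tfrac j2>0.$$
So we can take $d_J=1$ there. For any other singleton $x_i$, an edge assigned to it lowers $d$ by at least one. Hence $d\le n$. ∎

**Proposition 5.3.** *We have $H^i(X^{[n]},\mathcal A_n\otimes\Lambda^jM)=0$ whenever $i\ge1$ and $j\le i+p$.*

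*Proof.* We may assume $i\le2n$, and we use Lemma 5.1.

If $i\le n$, every vertex of $\Gamma(n,j)$ has degree at most $2n+p-1$, and Theorem 3.4 applies.

If $i=n+1$, Theorem 3.4 applies after replacing $L$ by $L(1)$ at the $n$ vertices $x_i$. Removing these $n$ twists, the definition of positivity gives vanishing in degrees $>n$.

If $i\ge n+2$, use Lemma 5.2. ∎

### 5.2. Projective normality and syzygies

**Theorem 5.4.** *Under (5.1),*
$$\mathsf S/\mathfrak s_n=\bigoplus_kH^0(X^{[n]},S^kL^{[n]}),\qquad R\Gamma(\mathcal G_n)=\mathfrak s_{n-1}/\mathfrak s_n.$$
*The variety $\sigma_n$ is projectively normal and satisfies $N_{n+1,p}$. Its coordinate ring has regularity at most $3n$.*

*Proof.* *Step 1.* The bundle $S^aL^{[n]}$ has a left resolution with terms $\Lambda^jM\otimes S^{a-j}V$. By Proposition 5.3, $\mathcal A_n\otimes S^aL^{[n]}$ has no higher cohomology. Put $G_n=H^0(\mathcal G_n)$. The exact sequence
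$$0\to\Lambda^jM\to\Lambda^jV\otimes\mathcal O\to\Lambda^{j-1}V\otimes L^{[n]}\to\dots\to S^jL^{[n]}\to0,$$
tensored with $\mathcal A_n$, gives
$$\operatorname{Tor}_i^{\mathsf S}(G_n,\mathbb C)_{n+j}=H^{j-i}(X^{[n]},\mathcal A_n\otimes\Lambda^jM).$$
For $i\le p$, Proposition 5.3 shows that this Tor is concentrated in degree $n+i$. In particular, $G_n$ is generated in degree $n$. Since $\dim X^{[n]}=2n$, we also have $\operatorname{reg}G_n\le3n$.

*Step 2.* We prove by induction on $n$ that $\mathsf S\to H^0(\mathcal R_n)$ is surjective, the case $n=0$ being trivial. By Step 1, (4.1) and Lemma 4.1, the image contains $G_n$.

Let $u$ be a section of $S^kL^{[n]}$. Pull it back to $X^{[n-1,n]}$ and project it to $\alpha^*S^kL^{[n-1]}$. Since $\alpha_*\mathcal O=\mathcal O$, this gives a section of $S^kL^{[n-1]}$, which by induction comes from some $h\in S^kV$. Then $u-h(\phi)$ vanishes whenever some $t_i=0$. By Lemma 4.1 it lies in $G_n$. This proves surjectivity.

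The kernel is $\mathfrak s_n$ by definition, and the inverse image of $G_n$ is $\mathfrak s_{n-1}$ by Lemma 4.1. This gives the two formulas. The ring $H^0(T_n,\mathcal O)$ is normal because $T_n$ is smooth. It is filtered by $G_0,\dots,G_n$, so its regularity is at most $3n$.

*Step 3.* By (4.2), $\mathfrak s_n$ vanishes in degrees $\le n$. So $\operatorname{Tor}_i(\mathfrak s_n,\mathbb C)$ lies in degrees $\ge n+1+i$. For $i<p$, consider the exact sequence
$$\operatorname{Tor}_{i+1}(G_n,\mathbb C)\to\operatorname{Tor}_i(\mathfrak s_n,\mathbb C)\to\operatorname{Tor}_i(\mathfrak s_{n-1},\mathbb C).$$
The first term lies in degree $n+1+i$ by Step 1. The last lies in degree $n+i$ by induction, starting from the Koszul resolution of $\mathfrak s_0$. Property $N_{n+1,p}$ follows. ∎

### 5.3. Cohomology and singularities

**Theorem 5.5.** *Under (5.1), for all $i$ and $k$,*
$$H^i(X^{[n]},S^kL^{[n]})\simeq\bigoplus_{j=0}^n(\mathfrak s_{j-1}/\mathfrak s_j)_k\otimes H^i(S^{n-j}X,\mathcal O).$$

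*Proof.* By Proposition 4.3 and Theorem 5.4,
$$H^i(\mathcal F^j/\mathcal F^{j+1})=(\mathfrak s_{j-1}/\mathfrak s_j)\otimes H^i(S^{n-j}X,\mathcal O).$$
It suffices to show that $H^i(\mathcal F^j)$ maps onto this group. An element $h\in\mathfrak s_{j-1}$ is a section of $\mathcal F^j$. For $\eta\in H^i(S^nX,\mathcal O)$, the product $h\eta$ maps to $h\otimes\eta'$, where $\eta'$ is the restriction of $\eta$ to $\{\mathrm{pt}\}\times S^{n-j}X$. Indeed, the other Künneth components of $v^*\eta$ act by zero, because $\mathcal G_j$ has no higher cohomology. The map $\eta\mapsto\eta'$ is surjective, since $H^*(S^nX,\mathcal O)$ is the graded symmetric power $S^nH^*(\mathcal O_X)$. ∎

A reduced pair $(Y,Z)$ is *Du Bois* if $\mathcal I_Z\to\underline\Omega^0_{Y,Z}$ is a quasi-isomorphism. We use the following facts from [Kov11].

- Products of Du Bois pairs with smooth varieties are Du Bois.
- For $Z'\subset Z\subset Y$, if two of the pairs $(Y,Z)$, $(Y,Z')$, $(Z,Z')$ are Du Bois, so is the third.
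- If $\psi:(Y',Z')\to(Y,Z)$ is a morphism from a Du Bois pair and $\mathcal I_Z\to R\psi_*\mathcal I_{Z'}$ has a left inverse, then $(Y,Z)$ is Du Bois.

**Theorem 5.6.** *Under (5.1), $\hat\sigma_n$ and $\sigma_n$ have Du Bois singularities. If $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$, they have rational singularities, and $\sigma_n$ is arithmetically Cohen–Macaulay.*

*Proof.* Let $Y_n$ be the relative spectrum of $\mathcal R_n$ over $S^nX$. Let $Y_{n,j}$ be the reduced subscheme defined by $\mathcal F^{j+1}$. The map $T_n\to Y_n$ is proper and birational, and the derived direct image of $\mathcal O_{T_n}$ is $\mathcal O_{Y_n}$. So $Y_n$ has rational singularities, and is therefore Du Bois [Kov99].

We show by induction on $n$ that $(Y_n,Y_{n,n-1})$ is Du Bois. For $j<n$, the substitution in Proposition 4.3 gives a finite morphism of pairs
$$(Y_j\times X^{n-j},\,Y_{j,j-1}\times X^{n-j})\to(Y_{n,j},Y_{n,j-1}).$$
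By that proposition, the ideal of the second pair is the $\mathfrak S_{n-j}$-invariant summand of the direct image of the ideal of the first. So the second pair is Du Bois. The two-out-of-three property then shows that $Y_{n,n-1}$ and $(Y_n,Y_{n,n-1})$ are Du Bois.

Next consider $(Y_n,Y_{n,n-1})\to(\hat\sigma_n,\hat\sigma_{n-1})$. By Theorem 5.4, the derived direct image of the ideal $\mathcal G_n$ is $\mathfrak s_{n-1}/\mathfrak s_n$. So the second pair is Du Bois, and $\hat\sigma_n$ is Du Bois by induction.

If $\mathcal O_X$ has no higher cohomology, Theorems 5.4 and 5.5 give $R\Gamma(T_n,\mathcal O)=\mathsf S/\mathfrak s_n$. Since $T_n$ is smooth and proper over $\hat\sigma_n$, Kovács' splitting criterion [Kov00, Theorem 1] shows that $\hat\sigma_n$ has rational singularities. In particular it is Cohen–Macaulay. The statements for $\sigma_n$ follow because the punctured cone is locally $\sigma_n\times\mathbb G_m$. ∎

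### 5.4. Determinantal equations

The following is an effective form of the surface case of [AP25, Theorem B]. As there, we interpret the minors as products of sections of two determinant bundles.

**Theorem 5.7.** *Let $L=A\otimes B$, where $A(-n-1)$ and $B(-n-1)$ are adjoint. Then $\mathfrak s_n$ is generated by the minors of size $n+1$ of the matrix of the multiplication map $H^0(A)\otimes H^0(B)\to H^0(L)$.*

*Proof.* Put $l=n+1$. Condition (5.1) holds with $p=1$, so $\mathfrak s_n$ is generated in degree $l$. By (4.1) and (4.2),
$$(\mathfrak s_n)_l=H^0(X^{[l]},\mathcal A_l)=H^0(X^{[l]},\det B^{[l]}\otimes\det A^{[l]}).$$
For $1\le k\le l$, apply Theorem 3.4 to Example 2.5, with $B$ at the $l$ vertices $x_i$ and $A$ at the $k$ vertices $y_j$. The bundle $P_v$ is nef at the light vertices and adjoint at the others. A set with $r(I)\ge0$ contains a vertex which is not light, and a set with $r(I)>0$ contains two. So the hypotheses hold.

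Consequently, sections of $B^{\boxtimes l}\boxtimes A^{\boxtimes k}$ lift from $Z(l,k)$ to $Z(l,k-1)\times X$. By induction on $k$ and Theorem 1.5(3), the map
$$H^0(B)^{\otimes l}\otimes H^0(A)^{\otimes l}\to H^0\big(\mathcal P(B,\dots,B)\otimes(A^{[l]})^{\otimes l}\big)$$
is surjective. Take the alternating part for both symmetric groups. We find that $(\mathfrak s_n)_l$ is spanned by the products $\det(a_i(x_j))\det(b_i(x_j))$, with $a_i\in H^0(A)$ and $b_i\in H^0(B)$. Up to a nonzero constant, these are the minors $\det(a_ib_j)\in S^lV$. ∎

## Appendix A. Regularity of the polygraph modules

Let $A$ be a standard graded polynomial ring. For a bounded complex $E$ of finitely generated graded $A$-modules, put
$$\operatorname{reg}E=\max\{w-t:\operatorname{Tor}_t^A(E,\mathbb C)_w\ne0\}.$$
Thus $\operatorname{reg}E\le r$ if and only if $E$ is built from complexes $A(-w)[t]$ with $w-t\le r$.

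It follows that regularity is subadditive under derived tensor products, and that $\operatorname{reg}E[-1]=\operatorname{reg}E+1$. An upper bound on regularity is preserved by extensions, direct summands and derived pull-backs along linear maps. By the Koszul resolution, it is also preserved by direct images along linear embeddings.

**Lemma A.1.** *If the homology of $E$ has finite length, then $H_t(E)$ vanishes in degrees $>\operatorname{reg}E+t$.*

*Proof.* We have $E=R\Gamma_{\mathfrak m}E$. If $A$ has $d$ variables, then $R\Gamma_{\mathfrak m}(A(-w)[t])$ lies in homological degree $t-d$ and in internal degrees $\le w-d$. ∎

**Proposition A.2.** *For $X=\mathbb C^2$ and $n\ge1$,*
$$\operatorname{reg}\big(\mathcal J_n^s\,\mathcal O_{Z(n,k)}\big)\le k(n-1)+s\tbinom n2.$$

*Proof.* Call this module $E(n,k)$. We use induction on $n$ through the nested Hilbert scheme, in the manner of [EGL01, Hai01]. All the constructions respect the grading. The module $E(1,k)$ is the coordinate ring of a linear subspace, so its regularity is $0$.

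Let $n\ge2$. By Corollary 1.6 and Theorem 1.5(2), $E(n,k)$ is the complex of derived sections of $\beta^*(\lambda^s\otimes\mathcal O_{\Xi^k})$ on
$$(B^{n-1}\times_{X^{[n-1]}}X^{[n-1,n]})\times X^k,$$
where $x_n=\rho$. Apply (1.1) to each of the $k$ factors of $\mathcal O_{\Xi^k}$. Then $E(n,k)$ is built from terms in which $b$ of the $y_j$ are set equal to $x_n$, with $0\le b\le k$. Such a term is the direct image, along a linear embedding, of the derived sections of
$$\mathcal L^{s+b}\otimes\alpha^*(\lambda^s\otimes\mathcal O_{\Xi^{k-b}}).$$

Push forward to $B^{n-1}\times X\times X^{k-b}$, using (1.2) and the flatness of $g$. This replaces $\mathcal L^{s+b}$ by a summand of $\mathcal I_\Xi^{\otimes(s+b)}$, taken at the point $x_n$. That tensor power is built from the complexes $\mathcal O_\Xi^{\otimes c}[-c]$, with $0\le c\le s+b$. The resulting term is the derived pull-back of $E(n-1,k-b+c)[-c]$ along the linear map which sets $c$ of the $y$-coordinates equal to $x_n$. By induction its regularity is at most
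$$c+(k-b+c)(n-2)+s\tbinom{n-1}2\le(k+s)(n-1)+s\tbinom{n-1}2=k(n-1)+s\tbinom n2.\qquad∎$$
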